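\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Fdiv}{\mathrm{Fdiv}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\tame}{\mathrm{t}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sM}{\mathcal M}
\newcommand{\HOM}{\mathcal Hom}
\newcommand{\Xb}{\overline X}
\newcommand{\Yb}{\overline Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Hom}{Hom}
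\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Regular singular $F$-divided sheaves]{The \'etale fundamental group and regular singular $F$-divided sheaves on open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Zhang proved two analogues of the Grothendieck--Malcev theorem for $F$-divided sheaves on smooth projective varieties in characteristic $p$. We extend both to normal quasi-projective varieties and regular singular objects with arbitrary exponents. If $f\colon Y\to X$ is surjective on \'etale fundamental groups, then pullback preserves the monodromy group of every regular singular $F$-divided sheaf on $X$. If $f$ is proper, surjective and bijective on \'etale fundamental groups, then every regular singular $F$-divided sheaf on $Y$ descends to $X$, provided that $X$ has only constant regular functions or that $f$ has connected fibers. No resolution of singularities is assumed.
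\end{abstract}
\maketitle

\section*{Introduction}

Let $f\colon Y\to X$ be a morphism of smooth connected complex varieties. By the theorems of Malcev \cite{Mal40} and Grothendieck \cite{Gro70} and the Riemann--Hilbert correspondence \cite{Del70}, the pullback of regular singular connections is fully faithful if $f$ is surjective on \'etale fundamental groups. It is an equivalence if $f$ is bijective on them. Neither variety has to be proper.

Now let $k$ be algebraically closed of characteristic $p>0$. For \emph{smooth projective} $X$ and $Y$, Sun and Zhang \cite[Theorems I and II]{SZ25} proved the corresponding statements for the category $\Fdiv$ of $F$-divided sheaves, the second one for surjective $f$. The purpose of this paper is to treat open varieties, and to allow normal singularities.

Let $X$ be a normal quasi-projective variety, and fix any normal projective compactification $\Xb$. We write $\Fdiv^{\rs}(X)$ for the category of $F$-divided sheaves on $X$ that are regular singular along the prime divisors of $\Xb$ lying outside $X$, and $\pi_1^{\rs}(X)$ for its Tannakian group. For smooth $X$ this category contains all regular singular bundles in the sense of \cite{Kin15}. If $\Xb\setminus X$ has codimension at least $2$, for example if $X$ is projective, it is the whole of $\Fdiv(X)$.

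\begin{mainthm}[cf.~Theorem \ref{thm:ff}]\label{I}
Let $X$ be a normal quasi-projective variety, let $Y$ be a connected scheme of finite type over $k$, and let $f\colon Y\to X$ be any morphism. If $\pi_1^\et(Y)\to\pi_1^\et(X)$ is surjective, then
\[
\pi_1^{\Fdiv}(Y)\longrightarrow\pi_1^{\rs}(X)
\]
is faithfully flat. In particular, $f^*\colon\Fdiv^{\rs}(X)\to\Fdiv(Y)$ is fully faithful.
\end{mainthm}

For $Y$ a point, this says that a simply connected normal quasi-projective variety has no nontrivial regular singular $F$-divided sheaves. When $X$ has only constant regular functions, or when $f$ is dominant, we obtain an exact criterion: the conclusion holds if and only if $\pi_1^\et(Y)$ surjects onto the tame fundamental group of $X$.

\begin{mainthm}[cf.~Theorem \ref{thm:es}]\label{II}
Let $f\colon Y\to X$ be a proper surjective morphism of normal varieties, with $Y$ quasi-projective, such that $\pi_1^\et(Y)\to\pi_1^\et(X)$ is an isomorphism. Assume that $H^0(X,\sO_X)=k$ or that the fibers of $f$ are geometrically connected. Then $f^*\colon\Fdiv(X)\to\Fdiv(Y)$ is fully faithful, and its essential image contains $\Fdiv^{\rs}(Y)$.
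\end{mainthm}

We also prove an extension theorem across subsets of codimension at least $2$ (Theorem \ref{thm:purity}). Together with Theorem \ref{II} it gives the following statement, in which no regularity condition appears.

\begin{maincor}\label{III}
Let $\Yb\to X$ be a surjective morphism of normal projective varieties. Let $Y\subseteq\Yb$ be open with complement of codimension at least $2$, for example $\Yb$ itself or its regular locus. If $\pi_1^\et(Y)\to\pi_1^\et(X)$ is an isomorphism, then so is $\pi_1^{\Fdiv}(Y)\to\pi_1^{\Fdiv}(X)$.
\end{maincor}

These results fall short of the full complex picture. We do not know whether surjectivity onto the tame fundamental group always suffices in Theorem \ref{I}, nor whether the assumption on functions or fibers is needed in Theorem \ref{II}. We also do not settle the isomorphism statement for arbitrary nonsurjective $f$, even between smooth projective varieties.

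\medskip
\textbf{Methodology.}
As in \cite{EM10} and \cite{SZ25}, we compare an $F$-divided sheaf $(E_n)$ with Frobenius periodic bundles supplied by Hrushovski's theorem. On an open variety this takes two further steps.
\begin{itemize}
\item We attach to $E_n$ a finite list of extensions to $\Xb$. These lists form a bounded family, and each arises from the next by one of finitely many rules. The rules have zero differential, so periodic points lift from $\overline{\F}_p$ to $k$. Thus no fundamental group has to be specialized. The outcome is a solution of the problem at hand for infinitely many of the individual bundles $E_n$.
\item These solutions are not visibly compatible. The rule varies with $n$, following the $p$-adic digits of the exponents, and $H^0(X,E_n)$ may have infinite dimension. We prove a statement of Liouville type (Proposition \ref{prop:liouville}): infinitely many distinct solutions of small height would produce a nonzero regular function on $X$ vanishing on $f(Y)$. Artin--Schreier theory excludes such a function.
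\end{itemize}

\medskip
\textbf{Existing literature.}
The approximation method is due to Esnault--Mehta \cite{EM10}. Relative versions were developed in \cite{ES19,Sun19,BKP25,SZ25}. The strongest relative result we know after \cite{SZ25} is that of Langer \cite{Lan25}. For a surjective morphism of normal projective varieties with smooth target, or with connected fibers, he proves both faithful flatness and the isomorphism statement. He also proves faithful flatness for all proper surjective morphisms with connected fibers. He points out that specialization of fundamental groups obstructs the case of a singular target and the case of the regular locus of the source. Corollary \ref{III} covers both.

In the absolute case, Esnault--Srinivas \cite{ES16} treated smooth varieties over $\overline{\F}_p$ with boundary of codimension at least $2$, and Langer--Zhang \cite{LZ25} treated normal proper varieties. Regular singularities in characteristic $p$ go back to Gieseker \cite{Gie75} and were developed by Kindler \cite{Kin15}. Gieseker's problem for them was studied for abelian monodromy in \cite{Kin13} and for homogeneous spaces in \cite{Bat16}. Theorem \ref{thm:purity} is an analogue of the extension theorem for flat bundles of Greb--Kebekus--Peternell \cite{GKP16}.

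\section*{Notation and Conventions}
\begin{enumerate}[label=(\arabic*)]
\item The field $k$ is algebraically closed of characteristic $p>0$. A variety is an integral separated $k$-scheme of finite type. We write $F$ for the absolute Frobenius and $\sO(X)$ for $H^0(X,\sO_X)$. Subbundles are locally direct summands. Base points are omitted.
\item Unless stated otherwise, $X$ is a normal quasi-projective variety of dimension $d$ with function field $K$, and $\Xb$ is a fixed normal projective compactification. The prime divisors of $\Xb$ outside $X$ are $D_1,\dots,D_s$, and $s=0$ is allowed. The quotient of $\pi_1^\et(X)$ classifying the covers that are tame along all the $D_i$ is $\pi_1^\tame(X)$.
\item We use \emph{generic base change} in the following form \cite[\S9]{EGA}. Given finitely many coherent sheaves and morphisms on $Z\times S$, with $S$ a variety, the formation of images, duals and schematic closures commutes with passage to the fibers over a dense open subset of $S$. If $Z$ is proper, the same holds for cohomology. All constructibility assertions below follow from this by Noetherian induction and Chevalley's theorem. A map is called constructible if its graph is.
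\end{enumerate}

\section{Preliminaries}

\subsection{$F$-divided sheaves}
An $F$-divided sheaf on a $k$-scheme $Z$ of finite type is a sequence $E=(E_n)_{n\ge0}$ of vector bundles with isomorphisms $F^*E_{n+1}\cong E_n$. For connected $Z$ they form a Tannakian category $\Fdiv(Z)$, and each $k$-point gives a fiber functor. In particular, two morphisms that agree at one point are equal. On a reduced scheme, a section or a subbundle of a vector bundle is determined by its Frobenius pullback.

\begin{thm}[Bhatt, see {\cite[\S2]{LZ25}}]\label{thm:h}
$F$-divided sheaves on Noetherian $\F_p$-schemes satisfy effective descent along proper surjective morphisms. Moreover, $\Fdiv(Z)\to\Fdiv(Z_{\rm red})$ is an equivalence.
\end{thm}

\subsection{Artin--Schreier theory}
The first lemma is a well-known consequence of Lang's theorem; see for instance \cite[\S3.2]{Las01}.

\begin{lem}\label{lem:lang}
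Let $q=p^l$. On any $k$-scheme, $\LL\mapsto\LL\otimes_{\F_q}\sO$ is an equivalence from \'etale local systems of $\F_q$-vector spaces to vector bundles $G$ equipped with an isomorphism $F^{l*}G\cong G$. It commutes with pullback, and local subsystems correspond to the subbundles preserved by the isomorphism.
\end{lem}

Thus a periodic $F$-divided sheaf comes from a local system $\LL$. It is trivialized by the same finite \'etale covers as $\LL$.

\begin{lem}\label{lem:functions}
Let $f\colon Y\to X$ be surjective on \'etale fundamental groups, with $Y$ connected. Then no nonzero $g\in\sO(X)$ vanishes on $f(Y)$.
\end{lem}
\begin{proof}
Otherwise choose such a $g$ whose polar divisor on $\Xb$ has the least degree. This degree is positive. The $\F_p$-torsor $u^p-u=g$ is trivial over $Y_{\rm red}$, hence over $X$, so it has a solution $u\in\sO(X)$. On $f(Y)$ the function $u$ takes a single value in $\F_p$, and we may assume that this value is $0$. The polar divisor of $u$ is $1/p$ times that of $g$, a contradiction.
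\end{proof}

\subsection{Regular singularities}\label{ss:rs}
At a prime divisor $P$ of $\Xb$, choose $x_1,\dots,x_d$ in the local ring $\sO_P$ whose differentials form a basis of $\Omega^1$. We take them to be units, except that $x_1$ is a uniformizer when $P$ is one of the $D_i$.

Let $E\in\Fdiv(X)$, and let $V_n$ be the generic fiber of $E_n$. Through $v\mapsto F^{n*}v$ we regard $V_n$ as a $K^{p^n}$-subspace of $V_0$. Then
\begin{equation}\label{eq:grading}
V_0=\bigoplus_{0\le\alpha_1,\dots,\alpha_d<p^n}x^\alpha V_n .
\end{equation}
An $\sO_P$-lattice in $V_0$ is \emph{logarithmic} if it is graded with respect to \eqref{eq:grading} for every $n$. If all $m_i<p^n$, the divided power operator $x^m\partial^{[m]}$ acts on $x^\alpha V_n$ by the scalar $\binom{\alpha}{m}$. Hence the condition means that the lattice is stable under all logarithmic differential operators, as in \cite{Gie75,Kin15}. When $P$ meets $X$, the stalk of $E_0$ is logarithmic, and its intersection with $V_n$ is the stalk of $E_n$.

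\begin{defn}
We call $E$ \emph{regular singular} if it has a logarithmic lattice at each $D_i$.
\end{defn}

The regular singular objects are stable under subquotients, direct sums, tensor products and duals. They form the Tannakian category $\Fdiv^\rs(X)$. Applying \cite[\S6]{Kin15} after removing a subset of codimension at least $2$ from $\Xb$ gives the following.

\begin{thm}[Kindler]\label{thm:kindler}
An $F$-divided sheaf on $X$ that is trivialized by a finite \'etale cover is regular singular if and only if its monodromy factors through $\pi_1^\tame(X)$.
\end{thm}

\subsection{Heights}
For a variety $Z$, fix a normal projective model $\overline Z$ with a very ample line bundle $\sO(1)$. The \emph{height} of the line spanned by a nonzero vector $(u_1,\dots,u_N)\in k(Z)^N$ is the nonnegative integer
\[
h=-\sum_{P\subset\overline Z}\deg P\cdot\min_i v_P(u_i).
\]
Raising the coordinates to the $p$-th power multiplies $h$ by $p$. Injective linear maps defined over $k$ preserve $h$. A matrix with entries in a fixed finite-dimensional $k$-subspace of $k(Z)$ increases $h$ by at most a constant.

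\begin{lem}\label{lem:bounded-lines}
Let $\sV$ be a vector bundle on a reduced $k$-scheme $Z$ of finite type, trivialized at the generic points, and let $C\ge0$ be an integer. Consider the line subbundles of $\sV$ that have height at most $C$ on each irreducible component.
\begin{enumerate}[label={\rm(\arabic*)}]
\item They are the members of a family parametrized by a scheme of finite type.
\item They are distinguished by their fibers at finitely many $k$-points of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Work on one component, and normalize one coordinate to be $1$. The common polar divisor of the coordinates has degree at most $C$, so it is contained in the divisor of a nonzero section of $\sO(C)$. Hence the line is spanned by a vector with entries in the fixed finite-dimensional space $U=H^0(\overline Z,\sO(C))$.

A choice of such a vector on each component defines a rational section of the bundle of lines in $\sV$. It comes from a subbundle exactly when the closure of its graph maps isomorphically to $Z$. This condition and the bound on the height are constructible, and (1) follows by stratifying.

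For (2), choose on each component finitely many points at which no nonzero element of $H^0(\overline Z,\sO(2C))$ vanishes simultaneously. If two of our subbundles agree at these points, then the $2\times2$ minors of the corresponding vectors vanish.
\end{proof}

\subsection{Periodic points}

\begin{thm}[Hrushovski, see {\cite[Theorem 0.1]{Var18}}]\label{thm:hrushovski}
Let $U$ and $\Gamma$ be irreducible schemes of finite type over $\overline{\F}_p$, with $U$ defined over $\F_q$. Let $\Gamma\to U\times U$ be a morphism with both projections dominant. For all large $m$, its image meets the graph of the geometric Frobenius $\mathrm{Fr}_q^m$.
\end{thm}

The lifting of periodic points from finite fields is an idea used in \cite{Fak03}. In our situation the differential vanishes, which makes it easy.

\begin{lem}\label{lem:periodic}
Let $\varphi$ be a dominant rational self-map of a $k$-variety $Z$ with $\varphi^*k(Z)\subseteq k(Z)^p$. Every dense open subset $U$ on which $\varphi$ is defined contains a periodic orbit of $k$-points.
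\end{lem}
\begin{proof}
We may assume that $U$ is smooth. Put $U'=U\cap\varphi^{-1}(U)$. Spread out $\varphi\colon U'\to U$ over the spectrum $S$ of a finitely generated subring of $k$. We can arrange that $U_S\to S$ is smooth with geometrically irreducible fibers, that $\varphi$ is dominant on each fiber, and that its relative differential is zero.

On a geometric closed fiber, with all data defined over $\F_q$, Theorem \ref{thm:hrushovski} gives a point $u$ of $U'$ with $\varphi(u)=\mathrm{Fr}_q^m(u)$. Since $\varphi$ commutes with $\mathrm{Fr}_q$, the orbit of $u$ stays in $U'$ and is periodic, say of period $l$. By the Jacobian criterion, the fixed point scheme of $\varphi^l$, on the open set where this composite is defined, is \'etale over $S$. It is nonempty, so its generic fiber is nonempty and has a $k$-point.
\end{proof}

\section{Approximation by periodic bundles}\label{s:approx}

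In this section we fix $E\in\Fdiv^\rs(X)$ of rank $r$, and a logarithmic lattice $\Lambda_i$ at each $D_i$.

\subsection{Models}
We identify $a\in\Z^s$ with the divisor $\sum a_iD_i$. Let $E_n^a$ be the reflexive sheaf on $\Xb$ that extends $E_n$ and has stalk $V_n\cap x_1^{a_i}\Lambda_i$ at $D_i$. Twists by Weil divisors are understood reflexively. We have
\begin{equation}\label{eq:shift}
E_n^{a+p^nb}=E_n^a(-b).
\end{equation}

\begin{lem}\label{lem:lattices}\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item At each $D_i$, the stalk of $E_n^a$ is the sum of the stalks of $(F^*E_{n+1}^{a-p^nj})(-j)$ for $j\in\{0,\dots,p-1\}^s$.
\item The sheaves $E_n^a$, for $n\ge0$ and $0\le a_i<p^n$, form a bounded family.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Clearly the sum is contained in the stalk. Conversely, write $v\in V_n\cap x_1^{a_i}\Lambda_i$ as $v=\sum x^{p^n\alpha}v_\alpha$ inside $V_0$, with $v_\alpha\in V_{n+1}$ and $\alpha\in\{0,\dots,p-1\}^d$. The lattice $x_1^{a_i}\Lambda_i$ is logarithmic, so it contains each term. Thus $v_\alpha\in x_1^{a_i-p^n\alpha_1}\Lambda_i$, as required.

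(2) We combine the Frobenius trace with Castelnuovo--Mumford regularity, in the manner of \cite{Kee08}. Put $\omega_{\log}=\omega_{\Xb}(\sum D_i)$. On the smooth locus, the Cartier operator gives $\HOM(F^n_*\sO,\sO)\cong F^n_*\omega^{1-p^n}$. At a prime divisor of $\Xb$, the generator
\[
(d\log x_1\wedge\dots\wedge d\log x_d)^{1-p^n}
\]
of $\omega_{\log}^{1-p^n}$ corresponds to the map $\sum x^\alpha g_\alpha^{p^n}\mapsto g_0$. Contraction with it is therefore the projection of \eqref{eq:grading} onto $V_n$. This projection maps a logarithmic lattice onto its intersection with $V_n$. So contraction defines a map
\[
F^n_*\bigl(E_0^0(-a)\otimes\omega_{\log}^{1-p^n}\bigr)\longrightarrow E_n^a
\]
that is surjective in codimension $1$.

Choose a very ample $A$ such that $E_0^0\otimes A$, $\omega_{\log}^{-1}\otimes A$ and the $\sO(-D_i)\otimes A$ are globally generated, and $H^i(\Xb,A^m)=0$ for all $i,m>0$. Then $E_0^0(-a)\otimes\omega_{\log}^{1-p^n}$ is, in codimension $1$, a quotient of a sum of copies of $A^{-(s+1)p^n}$. Hence $E_n^a$ is, in codimension $1$, a quotient of a sum of copies of $F^n_*\sO_{\Xb}\otimes A^{-s-1}$. The sheaf $F^n_*\sO_{\Xb}\otimes A^{d+1}$ is $0$-regular, so it is globally generated. With $e=s+d+2$, it follows that $E_n^a\otimes A^e$ is generated by global sections in codimension $1$.

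The same argument applies to $E^\vee$ with the dual lattices, and we may use the same $A$. Since $(E^\vee)^0_n\subseteq(E_n^0)^\vee$, we obtain embeddings $E_n^a\subseteq E_n^0\hookrightarrow(A^e)^{\oplus r}$. Thus $E_n^a$ is the reflexive hull of the image of a map
\[
(A^{-e})^{\oplus r\,h^0(A^{2e})}\longrightarrow(A^e)^{\oplus r}.
\]
These maps form an affine space, and generic base change finishes the proof.
\end{proof}

By Lemma \ref{lem:lattices}(2), we can fix a very ample $A$ and an integer $N$ such that $E_n^a\otimes A$ and $(E_n^0)^\vee\otimes A$ are globally generated with $h^0\le N$, whenever $0\le a_i<p^n$. Put $\rho=(r+1)^s$.

\begin{defn}
Let $L\supseteq k$ be a field.
\begin{enumerate}[label=(\arabic*)]
\item A \emph{model} $M$ over $L$ is a vector bundle $E_M$ of rank $r$ on $X_L$, together with reflexive extensions $M^0,\dots,M^\rho$ to $\Xb_L$.
\item It is \emph{admissible} if $M^j\subseteq M^0$ for all $j$, and the sheaves $M^j\otimes A$ and $(M^0)^\vee\otimes A$ are globally generated with $h^0\le N$.
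\item A \emph{rule} $c$ assigns to each $j\in\{0,\dots,\rho\}$ a nonempty set of pairs $(j',b)$ with $0\le j'\le\rho$ and $b\in\{-p,\dots,p\}^s$. The model $c(M)$ has underlying bundle $F^*E_M$. The stalks of $c(M)^j$ at the $D_i$ are the sums of the stalks of the corresponding $(F^*M^{j'})(b)$.
\end{enumerate}
\end{defn}

There are finitely many rules, and admissibility is insensitive to field extension. The Frobenius of $\Xb_L$ factors through $\Xb_{L^p}$. Therefore
\begin{equation}\label{eq:field}
\text{if $M$ is defined over $L$, then $c(M)$ is defined over $L^p$.}
\end{equation}

For fixed $n$ and $i$, the stalks $V_n\cap x_1^{a_i}\Lambda_i$ with $0\le a_i<p^n$ form a chain. By \eqref{eq:shift} it has at most $r+1$ distinct members. So we can list all the $E_n^a$ with $0\le a_i<p^n$, starting with $E_n^0$ and allowing repetitions, to form an admissible model $M_n$ with underlying bundle $E_n$. By \eqref{eq:shift} and Lemma \ref{lem:lattices}(1), there are rules $c_n$ with
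\[
M_n=c_n(M_{n+1}).
\]

\subsection{The parameter space}
Fix a finite, possibly empty, list of $k$-points of $X$. A \emph{framed} model is a model $M$ with a basis of the fiber of $E_M$ at each point of the list. Frames pull back by Frobenius, so rules act on framed models, and \eqref{eq:field} remains true. As $k$ is perfect, a framing of $M_0$ determines compatible framings of all the $M_n$. We fix one.

\begin{lem}\label{lem:moduli}
There is a constructible subset $\sM$ of an affine space over $k$ whose points over algebraically closed fields are the isomorphism classes of admissible framed models. The rules induce constructible partial self-maps of $\sM$. The class of a model defined over a field $L$ has its coordinates in $L$.
\end{lem}
\begin{proof}
Choose $N$ elements spanning $\Hom(M^0,A)$, and $N$ elements spanning each $\Hom(A^{-1},M^j)$. This exhibits $E_M$ as a subbundle of $A^{\oplus N}$, and $M^j$ as the image of an $N\times N$ matrix with entries in $H^0(\Xb,A^2)\otimes L$. By generic base change, the tuples of matrices and frames that arise in this way form a constructible subset $T$ of an affine space. Every admissible framed model over $L$ comes from an $L$-point of $T$.

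Any isomorphism between the models at two points of $T$ is induced by a constant $N\times N$ matrix, because the projections span $\Hom(M^0,A)$. So isomorphism is a constructible equivalence relation on $T$. Algebraically closed fields eliminate imaginaries \cite[\S3.2]{Mar02}, which means that there is a constructible map $\tau$ from $T$ to an affine space whose fibers are the equivalence classes. Such a map is piecewise given by $p$-power roots of rational functions. Raising its coordinates to a fixed power of $p$, we may assume that it is piecewise rational. Put $\sM=\tau(T)$. The last assertion is then clear.

Let $S\subseteq T$ be a subvariety with generic point $\eta$, and let $c$ be a rule. The model $c(M_\eta)$ spreads out to a family with fibers $c(M_t)$ over a dense open subset of $S$. After shrinking, either no fiber is admissible, or the family is given by a morphism to $T$. Hence $c$ induces a constructible partial map.
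\end{proof}

For $b\ge0$, a \emph{$b$-segment} is a sequence $(M'_0,\dots,M'_b)$ of admissible framed models, together with rules $c'_j$ and isomorphisms $c'_j(M'_{j+1})\cong M'_j$. Up to isomorphism it is determined by $M'_b$ and the rules. So the classes of $b$-segments form a constructible subset $\sM_b$ of a finite disjoint union of copies of $\sM$.

\begin{prop}\label{prop:closing}
Let $\Theta\subseteq\sM_b$ be constructible, and suppose that it contains $(M_n,\dots,M_{n+b})$ for all large $n$. Then there is a periodic sequence $(M'_n)$ of admissible framed models over $k$, with periodic rules and isomorphisms $c'_n(M'_{n+1})\cong M'_n$, all of whose $b$-segments lie in $\Theta$. The periodic $F$-divided sheaf $(E_{M'_n})$ comes from a representation of $\pi_1^\tame(X)$ over a finite field.
\end{prop}
\begin{proof}
For each rule $c$ there is a constructible partial self-map
\[
(M'_0,\dots,M'_b)\longmapsto(c(M'_0),M'_0,\dots,M'_{b-1})
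\]
of $\sM_b$. We call these finitely many maps \emph{shifts}. Let $\xi_n$ be the class of $(M_n,\dots,M_{n+b})$, so that $\xi_n$ is a shift of $\xi_{n+1}$.

The Zariski closures of the sets $\{\xi_n: n\ge m\}$ stabilize to a closed set $\Sigma$. In each irreducible component of $\Sigma$ the $\xi_n$ with $n$ large are dense. Hence its generic point lies in $\Theta$, and is a shift of a point of $\Sigma$. A constructible map does not increase transcendence degree. So if the component has maximal dimension, this preimage is again the generic point of a component of maximal dimension. There are finitely many components. We therefore find a component $Z$ and a composite $\varphi$ of $l\ge1$ shifts that sends the generic point of $Z$ to itself, with all intermediate points in $\Theta$.

Let $z$ be the generic point of $Z$. Its top model $M'_b$ is defined over a finite extension $L$ of $k(Z)$. By \eqref{eq:field} and Lemma \ref{lem:moduli}, the coordinates of $\varphi^m(z)$ lie in $L^{p^{ml}}$. They are also purely inseparable over $k(Z)$, since $\varphi^m$ is constructible. For large $m$, every element of $L^{p^{ml}}$ is the $p$-th power of an element separable over $k(Z)$. So these coordinates lie in $k(Z)^p$, and $\varphi^m$ is a rational map as in Lemma \ref{lem:periodic}. Apply that lemma to a dense open subset on which the rational map agrees with the composite of shifts and all intermediate points lie in $\Theta$. This gives the periodic sequence.

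For every $n$, the stalk of $(M'_0)^0$ at $D_i$ is a sum of lattices $x_1^eF^{n*}\Lambda$, with $\Lambda$ a lattice at level $n$. Each of these is graded with respect to \eqref{eq:grading}. Hence the stalk is logarithmic, and the last assertion follows from Lemma \ref{lem:lang} and Theorem \ref{thm:kindler}.
\end{proof}

\subsection{Heights on models}\label{ss:heights}
Let $Z$ be a variety with morphisms $u,v\colon Z\to X$. For an admissible model $M$ over $k$, let $\sV_M$ denote one of the two bundles
\[
u^*E_M,\qquad \sO_Z\oplus\HOM(u^*E_M,v^*E_M).
\]
Spanning sets of $\Hom(M^0,A)$ and $\Hom(A^{-1},M^0)$ make $\sV_M$ a subbundle of the fixed bundle $u^*A^{\oplus N}$, respectively $\sO_Z\oplus(u^*A\otimes v^*A)^{\oplus N^2}$. We trivialize $u^*A$ and $v^*A$ generically, once and for all. This gives a height $h$ on the lines in the generic fiber of $\sV_M$. It is independent of the spanning sets, hence invariant under isomorphisms of models.

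\begin{lem}\label{lem:height}
For every sufficiently large integer $C$, we have
\begin{equation}\label{eq:height}
|h(F^*\ell)-p\,h(\ell)|\le C
\end{equation}
whenever $M$ and $c(M)$ are admissible and $\ell$ is a line in $\sV_M$. Consequently, for lines $\ell_n$ along a sequence of admissible models linked by rules, with $F^*\ell_{n+1}=\ell_n$:
\begin{enumerate}[label={\rm(\arabic*)}]
\item if the sequence is infinite, then $h(\ell_n)\le C$ for all large $n$, and for all $n$ if the models and the lines are periodic;
\item if $h(\ell_n)\le C$, then $h(\ell_0)\le2Cp^n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S\subseteq T$ be a subvariety over which $c(M)$ is admissible. Over the field $k(Z\times S)$, the space $\sV_{c(M)}=F^*\sV_M$ has two embeddings into a coordinate space: its own, and the Frobenius pullback of the embedding of $\sV_M$. Each is obtained from the other by a matrix over $k(Z\times S)$. Clear denominators and specialize to the points of a dense open subset of $S$. The resulting matrices have entries in a fixed finite-dimensional subspace of $k(Z)$. This proves \eqref{eq:height} over that subset, and hence in general by Noetherian induction.

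Part (1) follows from $h(\ell_{n+1})\le(h(\ell_n)+C)/p$, because heights are integers. Part (2) follows from $h(\ell_j)\le p\,h(\ell_{j+1})+C$.
\end{proof}

\section{Subbundles of small height}

We call a scheme-theoretic point $z$ of a variety $Z$ \emph{faithful} if no nonzero element of $\sO(Z)$ vanishes at $z$. If $\sO(Z)=k$, every point is faithful. In the next statement, heights may be computed with any linear embedding of the generic fiber of $G_0$ into a coordinate space, since a change of embedding alters them by a bounded amount.

\begin{prop}\label{prop:liouville}
Let $Z$ be a normal quasi-projective variety, $z\in Z$ a faithful point, and $G\in\Fdiv(Z)$. Let $L_1,L_2,\dots$ be line subbundles of $G_0$ such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $L_i$ is the Frobenius pullback of a line subbundle of $G_{n_i}$, and $n_i\to\infty$;
\item $h(L_i)/p^{n_i}\to0$;
\item all the $L_i$ have the same fiber at $z$.
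\end{enumerate}
Then infinitely many of the $L_i$ are equal.
\end{prop}
\begin{proof}
Suppose not. Passing to a subsequence, we may assume that the $L_i$ are distinct and that the $n_i$ increase. We will construct a nonzero regular function vanishing at $z$. Degrees of divisors are measured in a normal projective compactification of $Z$, which we also use to compute heights. (Heights for two projective models are bounded by multiples of each other, so (2) is unaffected.)

\smallskip\noindent\textbf{Step 1: determinant divisors.}
Let $W$ be a subspace of the generic fiber of $G_0$ that contains infinitely many of the $L_i$ and has the least possible dimension $w$. Then $w\ge2$, and every proper subspace of $W$ contains only finitely many $L_i$. After passing to a subsequence, all the $L_i$ lie in $W$ and any $w$ of them span it.

The space $W$ is the generic fiber of a subbundle of $G_0$ (compare \cite{LZ25}). Indeed, let $R$ be the completed local ring at a closed point. It is a normal domain, over which $G$ has a horizontal basis. By (1), the ratios of the Pl\"ucker coordinates of $W$ in this basis lie in $\bigcap_n\operatorname{Frac}(R)^{p^n}=k$. So the saturated subsheaf defined by $W$ becomes a direct summand over $R$. We denote this subbundle by $W$ as well.

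For a set $I$ of $w$ indices, let $D_I$ be the effective Cartier divisor on $Z$ defined by $\bigotimes_{i\in I}L_i\to\det W$. We have
\begin{equation}\label{eq:DI}
z\in D_I,\qquad p^{n_{\min I}}\text{ divides }D_I,\qquad\deg D_I\le\sum_{i\in I}h(L_i)+O(1),
\end{equation}
with $O(1)$ independent of $I$. The first property follows from (3). The second holds because $\bigotimes_{i\in I} L_i\to\bigwedge^wG_0$ is a Frobenius pullback. For the third, choose rational generators $e_i$ of the $L_i$ and a rational basis of $G_0$. Write $v_P$ for the least valuation of the coordinates. The numbers $v_P(\bigwedge_Ie_i)-\sum_Iv_P(e_i)$ are nonnegative, and their sum weighted by $\deg P$ is at most $\sum_Ih(L_i)$. They equal $\mult_PD_I$ except at finitely many $P$, where the error is bounded.

\smallskip\noindent\textbf{Step 2: cross-ratios.}
Write $\bigwedge_Ie_i=[I]\,\theta$, where $\theta$ is a fixed rational generator of $\det W$ and $[I]\in k(Z)^\times$. Let $\mathbf 1_I$ be the indicator function of $I$. A \emph{cross-ratio} is a finite product $g=\prod[I]^{a_I}$ with $\sum a_I\mathbf 1_I=0$. Its divisor on $Z$ is $\sum a_ID_I$. Let $K_j$ be the field generated over $k$ by the cross-ratios that involve only indices $\ge j$. The transcendence degrees of these fields stabilize. Discarding finitely many indices, we may assume that $K_1$ is algebraic over every $K_j$.

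For $C\ge1$, consider the homomorphisms $\nu\colon\Div(Z)\to\Z$ on Weil divisors such that
\begin{equation}\label{eq:nu}
\nu(\dv g)=0\quad(g\in K_1^\times),\qquad|\nu(P)|\le C\deg P\quad(P\text{ prime}).
\end{equation}
\emph{We claim that there is $j$, depending only on $C$, such that $\nu(D_I)=0$ for all these $\nu$ and all $I$ with $\min I\ge j$.}

For an index $i$ and a set $J\ni i$ of $w+1$ indices, put
\[
m_i=\sum_{t\in J}\nu(D_{J\setminus\{t\}})-w\,\nu(D_{J\setminus\{i\}}).
\]
The corresponding combination of indicator functions is $w\mathbf 1_{\{i\}}$. As $\nu$ kills the divisors of cross-ratios, $m_i$ is independent of $J$, and $w\,\nu(D_I)=\sum_{i\in I}m_i$. Now use \eqref{eq:DI}. The choice $J=\{i,\dots,i+w\}$ shows that $p^{n_i}$ divides $m_i$. For $i>w$, the choice $J=\{1,\dots,w,i\}$ shows that $|m_i|\le C\cdot O(h(L_i)+1)$. By (2), $m_i=0$ beyond a bound depending only on $C$. This proves the claim.

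Call a prime divisor $P$ of $Z$ \emph{vertical} if $v_P$ is nontrivial on $K_1$. If $P$ is not vertical, then $\mult_P$ satisfies \eqref{eq:nu}. So all components of $D_I$ are vertical once $\min I$ is large. Since $D_I\ne0$, it follows that $K_1\ne k$.

\smallskip\noindent\textbf{Step 3: passing to a model of $K_1$.}
Let $B$ be a normal projective model of $K_1$. On a dense open subset, the rational map $Z\dashrightarrow B$ is a finite flat map onto an open subset of some $B\times\mathbb A^t$, followed by the projection. A vertical $P$ meeting this subset dominates a prime divisor of $B$. The finitely many other vertical $P$ induce divisorial valuations of $K_1$, by Abhyankar's inequality. After blowing up $B$ and normalizing, we may therefore assume that every vertical $P$ dominates a prime divisor $b(P)$ of $B$. Write $v_P|_{K_1}=e_Pv_{b(P)}$.

The set $S$ of all the $b(P)$ contains all but finitely many prime divisors of $B$. By the factorization above, we can choose $P_b$ over each $b\in S$ so that the $e_{P_b}$ are bounded. Let $e$ be a common multiple of them, and put
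\[
\delta(D)=\sum_{b\in S}\frac{e}{e_{P_b}}\,\mult_{P_b}(D)\cdot b\qquad(D\in\Div(Z)).
\]
Choose an alteration $B'\to B$ with $B'$ smooth and projective \cite{dJ96}. Let $S'$ be the set of prime divisors of $B'$ that dominate members of $S$. It omits finitely many prime divisors; let $\Gamma\subseteq\Num(B')$ be the subgroup generated by their numerical classes. Let $\delta'(D)$ be the combination of members of $S'$ obtained by pulling back $\delta(D)$ at the generic points of the $b\in S$.

The map $\delta'$ preserves effectivity. For $g\in K_1^\times$, the divisor $\delta'(\dv g)$ is the part of $e\dv_{B'}g$ supported on $S'$. Hence $\delta'$, followed by any homomorphism $\Num(B')/\Gamma\to\Z$, satisfies \eqref{eq:nu} for some $C$. For the inequality, note that a fixed rational map or pullback multiplies the degrees of these divisors by a bounded factor, and that a linear form on $\Num(B')$ is bounded on effective divisors by a multiple of the degree. The group $\Num(B')/\Gamma$ is finitely generated. By Step 2, there is thus an index $j$ such that, whenever $\min I\ge j$, the components of $D_I$ are vertical and $\delta'(D_I)$ is torsion in $\Num(B')/\Gamma$.

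\smallskip\noindent\textbf{Step 4: the function.}
Choose a transcendence basis $g_1,\dots,g_m$ of $K_1$ among the cross-ratios with indices $\ge j$. There is a positive combination $\Delta$ of divisors $D_I$ with $\min I\ge j$ such that $\dv g_i+\Delta\ge0$ for all $i$. Adding to $\delta'(\Delta)$ a large effective divisor with components outside $S'$, we get a divisor $\Delta'$ with
\[
1,g_1^e,\dots,g_m^e\in H^0(B',\sO(\Delta')).
\]
So $\Delta'$ is big. A positive multiple of $\Delta'$ is numerically equivalent to a divisor $\Delta''$ with components outside $S'$, and $\Delta''$ is therefore big too.

Fix $I$ with $\min I\ge j$. By Kodaira's lemma, a positive multiple of $\Delta''$ has a nonzero section $u'\in k(B')$ vanishing along all members of $S'$ that lie over the $b(P)$ with $P\subseteq D_I$. Its norm $u\in K_1^\times$ satisfies $v_b(u)\ge0$ for all $b\in S$, with strict inequality for these $b(P)$. Since $Z$ is normal, $u$ is a regular function on $Z$. It vanishes on $D_I$, hence at $z$. This contradicts the faithfulness of $z$.
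\end{proof}

\section{Proofs of the main theorems}

\subsection{Full faithfulness}
By Lemma \ref{lem:functions}, the following statement contains Theorem \ref{I}.

\begin{thm}\label{thm:ff}
Let $Y$ be a connected $k$-scheme of finite type, and let $f\colon Y\to X$ be a morphism such that no nonzero element of $\sO(X)$ vanishes on $f(Y)$. The following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\pi_1^\et(Y)\to\pi_1^\tame(X)$ is surjective;
\item $\pi_1^{\Fdiv}(Y)\to\pi_1^\rs(X)$ is faithfully flat;
\item $f^*\colon\Fdiv^\rs(X)\to\Fdiv(Y)$ is fully faithful.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Proposition 2.21]{DM82}, (2) means that $f^*$ is fully faithful and that every subobject of a pullback $f^*E$ comes from a subobject of $E$. So (2) implies (3). By Theorem \ref{thm:kindler}, (3) implies that connected tame covers stay connected over $Y$, which is (1).

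Assume (1). We may take $Y$ reduced. It suffices to show that for every $E\in\Fdiv^\rs(X)$, each subobject $\ell=(\ell_n)\subseteq f^*E$ of rank one comes from $E$. Indeed, general subobjects are then handled by exterior powers, and morphisms by their graphs.

\smallskip\noindent\textbf{Framing.}
Take the models $M_n$ of \S\ref{s:approx}. Choose $C$ as in Lemma \ref{lem:height}, valid on $X$ and on each irreducible component of $Y$. By Lemma \ref{lem:bounded-lines}, there are $y_1,\dots,y_m\in Y(k)$ that distinguish the line subbundles of $f^*A^{\oplus N}$ of height at most $(p+1)C$. Frame the $M_n$ at the points $f(y_i)$ so that the first vector of the $i$-th frame spans the fiber of $\ell_n$ at $y_i$.

For an admissible framed model $M$, call a line subbundle $\lambda\subseteq f^*E_M$ \emph{marked} if it has height at most $C$ on each component and contains the first frame vector at each $y_i$. There is at most one. If $M$ and $c(M)$ have marked subbundles $\lambda$ and $\lambda'$, then $F^*\lambda=\lambda'$, by \eqref{eq:height} and the choice of the $y_i$. By Lemma \ref{lem:height}(1), $\ell_n$ is marked for all large $n$.

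\smallskip\noindent\textbf{Approximation.}
Fix $b\ge1$. Let $\Theta$ be the set of $b$-segments $(M'_0,\dots,M'_b)$ such that $M'_b$ has a marked subbundle $\lambda$, but there is no line subbundle $L\subseteq E_{M'_b}$ with
\begin{equation}\label{eq:L}
f^*L=\lambda,\qquad h(L)\le C,\qquad h(F^{b*}L)\le C.
\end{equation}
It is constructible by Lemma \ref{lem:bounded-lines}(1).

Suppose that $\Theta$ contains $(M_n,\dots,M_{n+b})$ for all large $n$. Proposition \ref{prop:closing} gives a periodic sequence $(M'_n)$ with segments in $\Theta$, which comes from a tame local system $\LL$ on $X$. Its marked subbundles $\lambda_n$ are periodic and compatible with Frobenius. By Lemma \ref{lem:lang} they define a local subsystem of $f^*\LL$, and by (1) this is the pullback of a local subsystem of $\LL$. We obtain periodic compatible line subbundles $L'_n\subseteq E_{M'_n}$ with $f^*L'_n=\lambda_n$. They all have height at most $C$ by Lemma \ref{lem:height}(1). So $L'_b$ satisfies \eqref{eq:L}, contrary to the definition of $\Theta$.

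\smallskip\noindent\textbf{Conclusion.}
For each $b$ we have thus found an index $n=n(b)$ and a line subbundle $L\subseteq E_{n+b}$ with $f^*L=\ell_{n+b}$ and $h(F^{b*}L)\le C$. Let $L_b\subseteq E_0$ be its Frobenius pullback. Then $f^*L_b=\ell_0$, and Lemma \ref{lem:height}(2) gives
\[
h(L_b)/p^{n+b}\le2Cp^{-b}.
\]
As $\sO(X)$ is a domain, the image of some generic point of $Y$ is a faithful point of $X$. By Proposition \ref{prop:liouville}, infinitely many $L_b$ are equal. Their common value comes from a subbundle of $E_n$ for every $n$, necessarily a unique one. It therefore defines a subobject of $E$, whose pullback is $\ell$.
\end{proof}

\subsection{Essential surjectivity}

\subsubsection{Proper surjective morphisms}
Here $f\colon Y\to X$ is a proper surjective morphism of normal varieties. We assume that $Y$ is quasi-projective, with a fixed normal projective compactification, but we do not need this for $X$. For $g\in\sO(X)$, let $X_g$ and $Y_g$ be the loci where $g$ does not vanish. Consider the condition
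\begin{equation}\label{eq:star}
\pi_1^\et(Y_g)\to\pi_1^\et(X_g)\text{ is surjective for every nonzero }g\in\sO(X).\tag{$\star$}
\end{equation}
It holds if $f$ has geometrically connected fibers. It also holds if $\sO(X)=k$ and $f$ is surjective on \'etale fundamental groups. Put $R=(Y\times_XY)_{\rm red}$, with projections $p_1,p_2$ and diagonal $R_0$.

\begin{lem}\label{lem:chain}
Assume \eqref{eq:star}. There are irreducible closed subsets $R_1,\dots,R_t$, which together with $R_0$ cover $R$, such that for each $j\ge1$ the normalization of $R_j$ has a faithful point lying over $R_0\cup\dots\cup R_{j-1}$. In particular, $R$ is connected.
\end{lem}
\begin{proof}
Call a point of $R$ \emph{accessible} if it lies on a member of some finite sequence $R_0,R_1,\dots$ with the stated property concerning faithful points. Such sequences can be concatenated, so it suffices to show that every point is accessible. Specializations of accessible points are accessible.

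Conversely, suppose that $y$ specializes to an accessible point $x$. Let $Z$ be the normalization of the closure of $y$, and let $\tilde x\in Z$ lie over $x$. Then $\tilde x$ is faithful, and so $y$ is accessible, in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item \emph{The points $x$ and $y$ have the same image in $X$.} The fiber of $Z$ over this image is integral and proper, so its ring of functions is a field.
\item \emph{The point $y$ lies over the generic point of $X$, and $x$ lies over a faithful point of $X$.} A nonzero $u\in\sO(Z)$ is integral over every local ring of $X$. Its minimal polynomial therefore has coefficients in $\sO(X)$. The constant term is nonzero and divisible by $u$, so $u(\tilde x)\neq0$.
\end{enumerate}

Let $Y\to X'\to X$ be the Stein factorization. The map $R\to R'=X'\times_XX'$ is proper and surjective with connected fibers. By (a), the set of accessible points is the preimage of a subset $\mathcal A\subseteq R'$. By (b), an irreducible closed subset of $R'$ that dominates $X$ lies in $\mathcal A$ as soon as it meets $\mathcal A$ over a faithful point of $X$.

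Let $W$ be the normalization of $X$ in a normal closure of $k(X')/k(X)$, with its map $\pi\colon W\to X'$. Put $G=\Aut(W/X)$ and $H=\Aut(W/X')$. The maps $W/G\to X$ and $W/H\to X'$ are universal homeomorphisms. Hence $R'$ is the union of the images $R'_\sigma$ of the maps $(\pi,\pi\sigma)\colon W\to R'$, for $\sigma\in G$. We have $R'_1\subseteq\mathcal A$, and $R'_{\sigma\gamma}=R'_\sigma$ for $\gamma\in H$. If $\gamma\in G$ fixes a geometric point of $W$ lying over a faithful point of $X$, then $R'_{\sigma\gamma}$ meets $R'_\sigma$ over that point. So $R'_\sigma\subseteq\mathcal A$ for all $\sigma$ in the subgroup $G'$ generated by $H$ and these elements $\gamma$.

It remains to see that $G'=G$. If $\gamma\notin G'$, no generic point of its fixed locus lies over a faithful point. Taking a product, we find a nonzero $g\in\sO(X)$ vanishing on all these fixed loci. Over $X_g$ all stabilizers lie in $G'$, so $W/G'\to W/G$ is \'etale there. This gives a connected finite \'etale cover of $X_g$ of degree $[G:G']$. It has a section over $Y_g$, because $H\subseteq G'$. By \eqref{eq:star} its degree is $1$.
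\end{proof}

The next statement contains Theorem \ref{II}.

\begin{thm}\label{thm:es}
Assume \eqref{eq:star}, and assume that the kernel of $\pi_1^\et(Y)\to\pi_1^\et(X)$ has trivial image in $\pi_1^\tame(Y)$. Then $f^*\colon\Fdiv(X)\to\Fdiv(Y)$ is fully faithful, and its essential image contains $\Fdiv^\rs(Y)$.
\end{thm}
\begin{proof}
The two pullbacks to $R$ of a morphism $f^*E\to f^*E'$ agree on the diagonal. As $R$ is connected, they are equal. Full faithfulness follows from Theorem \ref{thm:h}.

Let $E\in\Fdiv^\rs(Y)$. We apply \S\ref{s:approx} on $Y$, without frames. Let $Z_j$ be the normalization of the set $R_j$ of Lemma \ref{lem:chain}. Choose $C$ as in Lemma \ref{lem:height}, valid for the bundles $\sO\oplus\HOM(p_1^*E_M,p_2^*E_M)$ on all the $Z_j$. By a \emph{cocycle} on $E_M$ we mean a map $a\colon p_1^*E_M\to p_2^*E_M$ on $R$ that is the identity on $R_0$ and satisfies the cocycle identity at all $k$-points of $Y\times_XY\times_XY$. Let $h(a)$ be the maximum over $j$ of the height on $Z_j$ of the line spanned by $(1,a)$.

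\smallskip\noindent\textbf{Approximation.}
Fix $b\ge1$. Let $\Theta$ be the set of $b$-segments for which $E_{M'_b}$ has no cocycle $a$ with $h(a)\le C$ and $h(F^{b*}a)\le C$. It is constructible by Lemma \ref{lem:bounded-lines}(1). By hypothesis, every tame local system on $Y$ is a pullback from $X$. So a periodic sequence as in Proposition \ref{prop:closing} carries periodic cocycles compatible with Frobenius. They have height at most $C$ by Lemma \ref{lem:height}(1), so the segments of the sequence are not in $\Theta$.

Proposition \ref{prop:closing} therefore gives an index $n=n(b)$ and a cocycle on $E_{n+b}$ whose pullback to $E_n$ has height at most $C$. Its pullback $a_b$ to $E_0$ satisfies $h(a_b)\le2Cp^n$.

\smallskip\noindent\textbf{Conclusion.}
All the $a_b$ agree on $R_0$. Suppose that infinitely many of them agree on $R_0\cup\dots\cup R_{j-1}$. The corresponding line subbundles spanned by $(1,a_b)$ on $Z_j$ then have the same fiber at a faithful point. By Proposition \ref{prop:liouville}, infinitely many of these $a_b$ agree on $R_j$ as well.

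By induction, infinitely many $a_b$ are equal on $R$. Their common value comes uniquely from every level, so it defines a morphism $a\colon p_1^*E\to p_2^*E$ in $\Fdiv(R)$. This is an isomorphism, being the identity on $R_0$. It satisfies the cocycle condition, since morphisms of $F$-divided sheaves are determined by their fibers at $k$-points. By Theorem \ref{thm:h}, $E$ descends to $X$.
\end{proof}

\subsubsection{Open immersions}
We return to a normal quasi-projective $X$ with compactification $\Xb$.

\begin{thm}\label{thm:purity}
Let $U\subseteq X$ be open with complement of codimension at least $2$. Suppose that every finite \'etale cover of $U$ that is tame along the $D_i$ extends to a finite \'etale cover of $X$. Then $\Fdiv^\rs(X)\to\Fdiv^\rs(U)$ is an equivalence.
\end{thm}
\begin{proof}
Full faithfulness follows from normality. Let $E\in\Fdiv^\rs(U)$, and apply \S\ref{s:approx} to $U\subseteq\Xb$ with $b=0$. Let $\Theta$ be the set of models $M$ for which $M^0|_X$ is not locally free. A bundle coming from a tame local system on $U$ extends to a vector bundle on $X$, and this is its only reflexive extension. So no periodic sequence lies in $\Theta$.

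By Proposition \ref{prop:closing}, infinitely many $E_n$ extend to vector bundles on $X$. Taking Frobenius pullbacks, we see that all of them do. The isomorphisms $F^*E_{n+1}\cong E_n$ extend by normality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{III}]
Since $\Yb$ is normal, $\pi_1^\et(Y)\to\pi_1^\et(\Yb)$ is surjective. Hence this map and $\pi_1^\et(\Yb)\to\pi_1^\et(X)$ are both isomorphisms. With respect to the compactification $\Yb$ there are no boundary divisors, so all $F$-divided sheaves on $Y$ and on $\Yb$ are regular singular. Moreover $\sO(X)=k$. By Theorems \ref{thm:es} and \ref{thm:purity}, both functors
\[
\Fdiv(X)\longrightarrow\Fdiv(\Yb)\longrightarrow\Fdiv(Y)
\]
are equivalences.
\end{proof}

\end{document}
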